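\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}
\title[Monotonic rearrangements in higher dimensions]{Monotonic rearrangements in higher dimensions: the norm exceeds one and tends to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_n$ be the norm of the monotonic rearrangement operator on $\BMO(\R^n)$, with oscillations measured on Euclidean balls. We prove that $1<c_n\le 1+C/n$ for every $n\ge2$. An asymptotically sharp bound also holds for the Muckenhoupt and Gehring classes.

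Both inequalities come from a dual form of the rising sun lemma. For balls it fails in each dimension $n\ge 2$, but only by an error of order at most $1/n$.
\end{abstract}
\maketitle

\section{Introduction}
Many estimates for functions of bounded mean oscillation involve only the distribution of the function. They can be reduced to monotone functions of one variable, and the cost of the reduction is the best constant $c$ in
\[
\|f^*\|_{\BMO}\le c\,\|f\|_{\BMO}.
\]
This constant is finite in every dimension~\cite{BDS}. On an interval it equals one~\cite{Kl,Ko1}, and the same is true for the Muckenhoupt classes and for more general averaging classes~\cite{BSW,Ko2,SZ}. The original proofs rest on the rising sun lemma of F.~Riesz. Its version for rectangles~\cite{KLS} gives $c=1$ for the smaller, anisotropic $\BMO$ space, see~\cite{Ko2}.

Much less is known about the usual $\BMO$ in dimension $n\ge2$. Stolyarov, Vasyunin, and Zatitskiy~\cite{SVZ} raised the problem of computing $c$ and solved its dyadic model, where the answer grows like $2^{n/2}$. For cubes, Burchard, Dafni, and Gibara~\cite{BDG}, following Wik~\cite{Wik}, obtained $c\le 2(1+2\sqrt{n-1})$ and left open both the best constant and its dependence on $n$. For balls, Slavin and Zatitskii~\cite{SlZ} transferred one-dimensional integral estimates to $\R^n$ with a loss of order $\sqrt n$ in the norm. We have found no published result that decides whether $c>1$, either for cubes or for balls.

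We show that for balls the constant is never one, and that it tends to one. Denote by $\av fE$ the average of $f$ over $E$ and put
\[
\|f\|_{\BMO^p}^p=\sup_B\av{|f-\av fB|^p}{B},\qquad 1\le p<\infty,
\]
where $B$ runs through the Euclidean balls in $\R^n$, or through the subintervals of $\R_+$ for functions on $\R_+$. A real function $f$ on $\R^n$ is rearrangeable if $|\{f>\lambda\}|<\infty$ for some $\lambda$. Its monotonic rearrangement is
\[
f^*(t)=\inf\{\lambda\in\R\colon |\{f>\lambda\}|\le t\},\qquad t>0.
\]
Let $c_n(p)$ be the best constant in $\|f^*\|_{\BMO^p}\le c_n(p)\|f\|_{\BMO^p}$ for such functions. The principal consequence of our two theorems is the following.

\begin{Cor}\label{corBMO}
Let $n\ge2$. Then $c_n(p)\le 1+C(p)/n$ for $1\le p<\infty$, and $c_n(p)>1$ for $1\le p\le2$.
\end{Cor}

For a positive function $w$ and $s<1$, $s\ne0$, put
\[
[w]_s=\sup_B\av wB\,\av{w^s}{B}^{-1/s}.
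\]
If $s=-1/(p-1)$, this is the Muckenhoupt $A_p$ characteristic of $w$. If $0<s<1$, it is finite exactly when $w^s$ is in the Gehring class with exponent $1/s$.

\begin{Cor}\label{corAp}
For every such $s$ and every $Q>1$ there are $C,\delta,n_0>0$ with the following property. If $n\ge n_0$ and $w$ is a rearrangeable weight on $\R^n$ with $[w]_s\le Q$, then $[w^*]_s\le Q(1+Cn^{-\delta})$.
\end{Cor}

Thus the sharp one-dimensional inequalities apply to $f^*$ and $w^*$ with asymptotically no loss. Nothing of this kind is true in the setting of~\cite{SVZ}, where the functions live on a cube.

\begin{Cor}\label{corCube}
Let $1\le p\le 2$, and let oscillations be measured on the subcubes of $[0,1]^n$. The norm of the monotonic rearrangement operator from $\BMO^p([0,1]^n)$ to $\BMO^p([0,1])$ is bounded from below, for all $n\ge2$, by a constant greater than one.
\end{Cor}

We do not compute $c_n(p)$, and we do not know whether $1/n$ is the true order of $c_n(p)-1$. The upper bounds concern the distribution on the whole of $\R^n$, not on a single ball.

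The use of martingales in this subject goes back to~\cite{SZ}, and Brownian motion was applied to the heat semigroup $\BMO$ in~\cite{SlZ}. Comparing ball averages with a semigroup by means of the Fourier transform is standard for maximal functions, see~\cite{Bou}. In contrast with~\cite{SlZ}, we never compare the two $\BMO$ norms. We stop the process by a condition on a ball, and compare the averages only at that moment.

Section~2 contains the approximate rising sun lemma (Theorem~\ref{Th1}) and the counterexample to the exact one (Theorem~\ref{Th2}). The three corollaries are derived in Section~3.

\section{Preliminaries and main theorems}
\begin{Def}\label{Adm}
Let $g\in L^\infty(\R^n)$. A ball $B$ is balanced if $\av gB=0$. A function $\vf\in L^1(\R^n)$ is $g$-admissible if $\vf\le0$ almost everywhere on $\{g\le0\}$ and $\av\vf B\le0$ for every balanced ball $B$.
\end{Def}

We always assume that $\av gB<0$ for all balls of some fixed radius $R$. If $n=1$, the Riesz lemma provides disjoint balanced intervals outside of which $g\le0$. Therefore, $\int\vf\le0$ for every admissible $\vf$. It is this consequence of the lemma that we study for $n\ge2$.

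Let $W$ be the standard Brownian motion in $\R^n$, let $P_t$ be its semigroup, and put $Z_s=z+W_s$. The symbol $\E$ stands for the expectation followed by integration in $z\in\R^n$. In particular, $\E\vf(Z_s)=\int\vf$. Put $T=R^2/(n+2)$, and for $0\le s<T$ let $B_s$ be the ball with center $Z_s$ and radius $\sqrt{(n+2)(T-s)}$. The averages over these balls nearly form a martingale.

\begin{Le}\label{Heat}
There is an absolute constant $C$ such that for $n\ge4$ and $\vf\in L^2(\R^n)$
\[
\E\sup_{s<T}\big|\av{\vf}{B_s}-P_{T-s}\vf(Z_s)\big|^2\le Cn^{-2}\|\vf\|_2^2.
\]
\end{Le}

\begin{proof}
By Fatou's lemma, we may assume that $\vf$ is a Schwartz function. Put $\nu=n/2+1$ and
\[
y_b(x)=\Gamma(b)x^{(1-b)/2}J_{b-1}(2\sqrt x).
\]
Then $y_b(0)=1$, $xy_b''+by_b'+y_b=0$, and $y_b'=-y_{b+1}/b$. Write $u=t|\xi|^2/2$. The Fourier multiplier of $P_t$ is $e^{-u}$, and that of averaging over the ball of radius $\sqrt{(n+2)t}$ is $m(u)=y_\nu(\nu u)$. The difference $d(u)=m(u)-e^{-u}$ satisfies $d(0)=0$ and
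\[
d'+d=h,\qquad h(u)=-\frac u\nu m''(u)=-\frac{u}{\nu+1}\,y_{\nu+2}(\nu u).
\]
The Weber--Schafheitlin formula \cite[\S13.41]{Wat} gives
\[
\int_0^\infty x^{k-1}y_b(x)^2\,dx=\frac{\Gamma(k)\,\Gamma(b)^2\,\Gamma(2b-2k-1)}{\Gamma(b-k)^2\,\Gamma(2b-k-1)},\qquad 0<k<b-\tfrac12.
\]
For $b=\nu+2\ge5$ and $k=2,3,4$ the right-hand side is at most $Cb^k$. Hence $\int_0^\infty(u^{-1}+1+u)h^2\,du\le Cn^{-2}$. We integrate the inequality $(d^2)'+d^2\le h^2$, first with weight $1$ and then with weight $1/u$, and obtain
\begin{equation}\label{mult}
\sup d^2+\int_0^\infty\Big(d^2+\frac{d^2}{u}+uh^2\Big)du\le Cn^{-2}.
\end{equation}

Let $D(\cdot,t)$ be the image of $\vf$ under the multiplier $d(t|\xi|^2/2)$, and let $L=\frac12\Delta-\partial_t$. The multiplier that gives $LD$ is $-uh(u)/t$. By Plancherel's theorem and~\eqref{mult},
\begin{equation}\label{Pl}
\|D(\cdot,T)\|_2^2+\int_0^\infty\Big(\|\nabla D\|_2^2+\frac{\|D\|_2^2}{t}+t\|LD\|_2^2\Big)dt\le Cn^{-2}\|\vf\|_2^2.
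\end{equation}
For $X_s=D(Z_s,T-s)$, It\^o's formula reads
\[
d(X_s^2)=2X_s\nabla D\cdot dW_s+\big(|\nabla D|^2+2X_s\,LD\big)\,ds.
\]
The quantity $S=\E\sup_s X_s^2$ is finite, because $\vf$ is a Schwartz function. Davis's inequality and the Cauchy--Schwarz inequality give
\begin{align*}
S\le{}& \|D(\cdot,T)\|_2^2+\int_0^T\big(\|\nabla D\|_2^2+2\|D\|_2\|LD\|_2\big)dt\\
&+CS^{1/2}\Big(\int_0^T\|\nabla D\|_2^2\,dt\Big)^{1/2}.
\end{align*}
It remains to apply~\eqref{Pl}.
\end{proof}

\begin{Th}\label{Th1}
Let $n\ge4$, and let $\vf\in L^1\cap L^2$ be $g$-admissible. If $\chi\in L^2$ satisfies $\av\chi B\ge1$ for every balanced ball $B$, then
\[
\int_{\R^n}\vf\le\frac Cn\,\|\vf\|_2\,\|\chi\|_2,
\]
where $C$ is an absolute constant.
\end{Th}

\begin{proof}
The process $\av g{B_s}$ is continuous and starts from a negative value. Let $A$ be the event that it vanishes for some $s<T$, and let $\tau$ be the first such moment. On $A$ the ball $B_\tau$ is balanced. For a fixed path $W$, the function $z\mapsto\av g{B_s}$ tends to $g(z+W_T)$ in $L^1_{\rm loc}$ as $s\to T$. So $g(Z_T)\le0$, and thus $\vf(Z_T)\le0$, almost everywhere outside $A$.

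We use the strong Markov property, then the inequality $\av\vf{B_\tau}\le0$, and then Lemma~\ref{Heat}:
\begin{align*}
\int\vf&\le\E\,1_A\vf(Z_T)=\E\,1_AP_{T-\tau}\vf(Z_\tau)\\
&\le\E\,1_A\big(P_{T-\tau}\vf(Z_\tau)-\av\vf{B_\tau}\big)\le\frac Cn\|\vf\|_2\,(\E\,1_A)^{1/2}.
\end{align*}
Finally, $\E\,1_A\le\E\sup_s\av\chi{B_s}^2\le C\|\chi\|_2^2$ by Lemma~\ref{Heat} and Doob's inequality for the martingale $P_{T-s}\chi(Z_s)$.
\end{proof}

Next we show that the error term cannot be dropped. We shall confine the balanced discs in the plane to a neighborhood of a thin family, on which a trigonometric polynomial of mean zero has negative averages. Put
\[
E(z)=\frac{2J_1(z)}{z},\qquad\beta=\frac\pi7,\qquad F(z)=E(z)\cos\beta z.
\]

\begin{Le}\label{Bessel}
$F(r)+\frac14F(4r)>0$ for $0\le r\le7$.
\end{Le}

\begin{proof}
We use standard facts about Bessel functions and their tabulated values~\cite{Wat}. We have $E'(z)=-2J_2(z)/z$ and $|J_2|<0.49$. The function $E$ changes sign at the zeros $j_k$ of $J_1$, and
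\[
j_1\approx3.8317,\ \ j_2\approx7.016,\ \ j_4\approx13.32,\ \ j_5\approx16.47,\ \ j_8\approx25.90,\ \ j_9\approx29.05.
\]
Its first positive critical points are approximately $5.14$, $8.42$, $11.62$, $14.80$. The critical values there are $-0.1323$, $0.0645$, $-0.0400$, $0.0279$, and the moduli of the critical values decrease. Moreover, to four decimals,
\[
\begin{array}{c|ccccc}
z&3&3.3&3.4&3.5&4.1\\
E(z)&0.2260&0.1337&0.1054&0.0785&-0.0504\\\hline
z&6.5&12&13.2&14&15.4\\
E(z)&-0.0473&-0.0372&-0.0041&0.0191&0.0232
\end{array}
\]
Since $E$ is monotone between its critical points, we obtain the following bounds.
\[
\begin{array}{c|c|c}
r&F(r)&F(4r)\\\hline
{[0,3]}&\ge0.05&\ge-0.133\\
{[3,3.3]}&\ge0.011&\ge-0.038\\
{[3.3,3.4]}&\ge0.004&\ge-0.005\\
{[3.5,j_1]}&\ge-0.0035&\ge0.015\\
{[4.1,6.5]}&\ge0.012&\ge-0.028\\
{[3.4,3.5]\cup[j_1,4.1]\cup[6.5,7]}&\ge0&>0
\end{array}
\]
In the first three rows we used that $F$ is non-negative and decreasing on $[0,3.5]$. In the fourth row $|E'|\le0.28$, so $|F(r)|\le0.28(j_1-r)\cdot\beta(r-3.5)<0.0035$, whereas $F(4r)\ge0.019\cos0.6$. In the fifth row $F(r)\ge0.047\sin(0.6\beta)$. In the last row $4r\in(j_4,j_5)\cup(j_8,j_9)$ and $\cos4\beta r>0$. Each row implies the required inequality.
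\end{proof}

Let $\psi(x)=-\cos x_1-\frac14\cos4x_1$ for $x\in\R^2$. In the next lemma, points count as discs of radius zero.

\begin{Le}\label{Plane}
There is $\gamma\in(0,1)$ such that for every $M$ one can find a continuous function $g_0$ on $\R^2$ with the following properties for all discs $D$ and points $x$ in $\{|x|\le M\}$.
\begin{enumerate}
\item If $\av{g_0}D\ge0$, then the radius of $D$ is less than $7$.
\item If $\av{g_0}D=0$, then $\av\psi D\le-2\gamma$.
\item If $g_0(x)\le0$, then $\psi(x)\le-2\gamma$.
\end{enumerate}
\end{Le}

\begin{proof}
Let $\rho(x)=\dist(x_1,2\pi\mathbb Z)$ and $\kappa=\beta/\sqrt{1-\beta^2}$. For a closed disc $D$ with center $c$ and radius $r$, put $d=\rho(c)\in[0,\pi]$. Then
\begin{equation}\label{psi}
\av\psi D=-E(r)\cos d-\tfrac14E(4r)\cos4d,
\end{equation}
and for $k>0$
\[
\max_{x\in D}\big(x_2-k\rho(x)\big)=c_2+\max_{0\le y\le\min(d,r)}\big(\sqrt{r^2-y^2}-k(d-y)\big).
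\]
Let $\Delta(d,r)$ be this maximum for $k=\kappa$ minus this maximum for $k=2\kappa$. The function $\sqrt{r^2-y^2}+\kappa y$ increases up to $y=\beta r$ and strictly decreases afterwards. If $d\le\beta r$, both maxima are attained at $y=d$, so $\Delta=0$. If $d>\beta r$, then $y=d$ is not a maximum point for $k=\kappa$, so $\Delta>0$.

Thus, on the compact triangle $0\le\beta r\le d\le\pi$, the continuous function $\Delta$ vanishes only on the side $d=\beta r$. On this side, \eqref{psi} is negative by Lemma~\ref{Bessel}. Hence there are $\gamma,\eta>0$ such that \eqref{psi} is at most $-2\gamma$ at all points of the triangle where $\Delta\le2\eta$. Put
\[
g_0(x)=e^{\lambda(x_2-\kappa\rho(x)-\eta)}-e^{\lambda(x_2-2\kappa\rho(x))}.
\]
For a Lipschitz function $P$, we have $\lambda^{-1}\log\av{e^{\lambda P}}D\to\max_DP$ as $\lambda\to\infty$, uniformly over the discs in question. So, for large $\lambda$, the inequality $\av{g_0}D\ge0$ implies $\Delta>0$, whence $\beta r<d\le\pi$. The inequality $\av{g_0}D\le0$ implies $\Delta\le2\eta$. All three assertions follow.
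\end{proof}

\begin{Th}\label{Th2}
For every $n\ge2$ there exist a continuous function $g\colon\R^n\to[-1,1]$, equal to $-1$ outside a compact set, and a continuous compactly supported $g$-admissible function $\vf$ with $\int\vf>0$.
\end{Th}

\begin{proof}
Write $x=(x',y)\in\R^2\times\R^{n-2}$, and let $V_r=\{|x|\le r\}\subset\R^n$. Let $\theta(y)\ge0$ be a continuous function with integral one, supported in $\{|y|\le\eps\}$, $\eps\le1$. If $n=2$, there is no variable $y$, and $\theta=1$. Fix a smooth function $\omega\colon\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The parameters below are chosen in the order $a$, $N$, $\eps$, $K$.

For $N\ge32$ put
\[
\vf_0(x')=\omega\Big(\frac{4|x'|}N\Big)\big(\psi(x')+\gamma\big)-\frac{C_0}{N}\,\omega\Big(\frac{|x'|}{N}\Big).
\]
On a disc of radius at most $8$ the first cut-off varies by $O(1/N)$. If the disc meets its support, the second cut-off equals $1$ on the disc. So, for a suitable absolute constant $C_0$,
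\begin{equation}\label{cut}
\av{\vf_0}D\le0\quad\text{if $D$ has radius at most $8$ and }\av\psi D\le-\gamma.
\end{equation}
Integration by parts shows that $\psi$ contributes $O(N)$ to $\int\vf_0$. Hence $\int\vf_0\ge cN^2$ for large $N$. We fix a small $a=a(n)>0$ so that the function
\[
\vf(x)=\vf_0(x')\theta(y)-aN^{2-n}\,\omega\Big(\frac{|x|}{4N}\Big)
\]
has positive integral for all large $N$. Its first term is supported in $V_{3N}$.

Take $g_0$ from Lemma~\ref{Plane} with $M=5N$. Put $H(x)=\min(1,\dist(x,V_{4N}))$ and
\[
g=K^{-1}(1-H)\,g_0(x')\theta(y)-H,\qquad K\ge\max_{V_{5N}}|g_0\theta|.
\]
Then $|g|\le1$, and $g=-1$ outside $V_{4N+1}$. If $\vf(x)>0$, then $x\in V_{3N}$, $\theta(y)>0$, and $\psi(x')>-\gamma$. By Lemma~\ref{Plane}(3), $g(x)>0$ at such a point.

It remains to check that $\int_B\vf\le0$ for a balanced ball $B$. We may assume that $B$ meets $V_{3N}$ and that $\int_B\theta>0$. If $B\not\subset V_{5N}$, then $B$ contains a unit ball on which $H=1$; for large $K$ this is impossible, since $B$ is balanced. So $B\subset V_{5N}$, and
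\begin{equation}\label{slices}
\int_Bg_0\theta=\int_BH\,(K+g_0\theta)\ge0,
\end{equation}
with equality if $B\subset V_{4N}$. The non-empty slices $D_y=\{x'\colon(x',y)\in B\}$, $|y|\le\eps$, are concentric discs whose radii differ by at most $\sqrt{20N\eps}$. By~\eqref{slices}, $\av{g_0}{D_y}\ge0$ for one of them. So all of them have radius at most $8$ if $\eps$ is small.

If $B\subset V_{4N}$, there is also a slice with $\av{g_0}{D_y}\le0$. Hence a concentric disc $D$ of intermediate radius has $\av{g_0}D=0$, and so $\av\psi D\le-2\gamma$. For small $\eps$ this gives $\av\psi{D_y}\le-\gamma$ for all the slices, and $\int_B\vf\le0$ by~\eqref{cut}.

If $B\not\subset V_{4N}$, its diameter exceeds $N$. Then $B$ contains a ball of radius $N/2$ that meets $V_{3N}$ and therefore lies in $V_{4N}$. Since $\vf_0\le3$,
\[
\int_B\vf\le3\cdot64\pi-aN^{2-n}|V_{N/2}|,
\]
which is negative for large $N$.
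\end{proof}

\section{Examples}
We begin with two known elementary facts, cf.~\cite{Ko2,RVV}.

\begin{Le}\label{Cutoff}
\textup{(1)} The cut-off $f\mapsto\min(\max(f,\lambda),\Lambda)$ increases neither $\|\cdot\|_{\BMO^p}$ nor, for $0<\lambda\le\Lambda$, the characteristic $[\,\cdot\,]_s$.

\textup{(2)} For bounded non-increasing functions on $\R_+$ \textup(bounded away from zero in the case of weights\textup), the suprema defining these quantities may be taken over the intervals $[0,t]$ only.
\end{Le}

\begin{proof}
(1) Fix a ball. Let $v$ and $u$ be $f$ and its cut-off, with their averages subtracted (for $\BMO$) or divided by their averages (for weights). Then $u$ is a non-decreasing function of $f$. The difference $v-u$ has mean zero and changes sign at most once, from minus to plus, as $f$ increases. So $\langle U(v)-U(u)\rangle\ge\langle U'(u)(v-u)\rangle\ge0$ for convex $U$. Take $U(y)=|y|^p$ or $U(y)=-y^s/s$.

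(2) Let $h$ be bounded, non-increasing, and non-constant on an interval $J$. There is an interval $[0,t]\supset J$ on which $h$ has the same average as on $J$. Let $U$ be convex, and let $\ell$ be the affine function that agrees with $U$ at the essential infimum and supremum of $h$ on $J$. Then $(U-\ell)\circ h$ is non-positive on $J$ and non-negative outside $J$. Hence $\av{U(h)}J\le\av{U(h)}{[0,t]}$. Apply this to $U(y)=|y-\av hJ|^p$, or to $h=w^s/s$ and $U(y)=(sy)^{1/s}$.
\end{proof}

Cut-offs commute with rearrangement. Cutting $f$ at the levels $f^*(j)$ and $j$, and letting $j\to\infty$, we see that it suffices to prove the upper bounds for bounded functions that equal their minimum outside a set of finite measure. In the case of weights this minimum is positive.

\subsection{$\BMO$ space}
\begin{Prop}\label{Upper}
$c_n(p)\le1+C(p)/n$ for $1\le p<\infty$.
\end{Prop}

\begin{proof}
Here constants depend only on $p$. Since each $c_n(p)$ is finite~\cite{BDS}, we may assume that $n$ is large. Let $f$ be as above, with $\|f\|_{\BMO^p}\le1$, and suppose that $K=\|f^*\|_{\BMO^p}>1$. Note that $K<\infty$. By Lemma~\ref{Cutoff}, $K^p=\sup_tO(t)$, where
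\[
O(t)=\av{|f^*-\av{f^*}{[0,t]}|^p}{[0,t]}.
\]
Fix $t$ with $O(t)\ge(K/2)^p$ and replace $f$ by $(f-f^*(t))_+$. This preserves $O(t)$ and increases neither of the two seminorms. Now $f\ge0$ and $|\{f>0\}|\le t$. Put $m=\av{f^*}{[0,t]}$.

The function $f^*$ vanishes on half of $[0,2t]$ and has average $m/2$ over this interval, so $m\le4K$. By the one-dimensional John--Nirenberg inequality,
\begin{equation}\label{JN}
\av{|f^*-m|^{2p}}{[0,t]}\le CK^{2p}.
\end{equation}
Since $O(t)\ge(K/2)^p$, H\"older's inequality and~\eqref{JN} give $\av{|f^*-m|}{[0,t]}\ge cK$. The left-hand side is at most $2m$. Thus $m$ is comparable to $K$.

We apply Theorem~\ref{Th1} to $g=f-m$, $\chi=f/m$, and $\vf=U(f)$, where
\[
U(y)=|y-m|^p-m^p+\frac{m^p-1}{m}\,y.
\]
The average of $g$ is negative on the balls of volume greater than $t$. The function $U$ is convex, $U(0)=0$, and $U(m)=-1$, so $\vf\le0$ on $\{g\le0\}$. On a balanced ball $\av fB=m$, whence $\av\chi B=1$ and
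\[
\av\vf B=\av{|f-\av fB|^p}B-1\le0.
\]
Both $\vf$ and $\chi$ vanish outside $\{f>0\}$. By~\eqref{JN}, $\|\chi\|_2\le C\sqrt t$ and $\|\vf\|_2\le CK^p\sqrt t$. Finally, $\int\vf=t(O(t)-1)$. Therefore, $O(t)\le1+CK^p/n$. Taking the supremum over $t$, we get $K^p\le1+CK^p/n$, which is the assertion for large $n$.
\end{proof}

For the lower bounds we treat two settings at once: $X=\R^n$ with balls as shapes, and $X=[0,1]^n$ with subcubes as shapes. Definition~\ref{Adm} makes sense in both.

\begin{Prop}\label{Lower}
Let $g\colon X\to[-1,1]$ be continuous. Suppose that $g=-1$ outside a compact set in the first setting, and that $\int g<0$ in the second. If there is a continuous compactly supported $g$-admissible $\vf$ with $\int\vf>0$, then for each $p\in[1,2]$ there is a function $f$ with $\|f^*\|_{\BMO^p}>\|f\|_{\BMO^p}$.
\end{Prop}

\begin{proof}
Count points as degenerate shapes. The shapes with $|\av gB|\le\frac12$ form a compact family. Choose a compact set $X_0$ containing all of them and the supports of $\vf$ and $g+1$. Subtract from $\vf$ a small multiple of a non-negative continuous compactly supported function equal to $1$ on $X_0$. Still $\int\vf>0$, and now $g>0$ on the support of $\vf_+$. By compactness, there is also $\kappa\in(0,\frac12)$ such that
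\begin{equation}\label{kappa}
\av\vf B\le0\quad\text{whenever}\quad|\av gB|\le\kappa.
\end{equation}
The functions $u=\vf_+/g$ (set to zero where $\vf\le0$) and $\zeta=\vf_-$ are continuous, non-negative, and compactly supported, and $ug-\zeta=\vf$. Choose measurable functions $\sigma_k$ with values $\pm1$, equal to $-1$ outside $X_0$, that converge to $g$ weakly-$*$ in $L^\infty$. Put
\[
f=\sigma_k+\eps(u-\zeta\sigma_k).
\]
We first take $\eps$ small, and then $k$ large. The constants do not depend on $\eps$ and $k$.

A random variable $\sigma=\pm1$ with mean $b$ satisfies
\begin{equation}\label{two}
\mathbf E|\sigma-b|^p=(1-b^2)\,\frac{(1-b)^{p-1}+(1+b)^{p-1}}2\le1-b^2.
\end{equation}
On a shape of small diameter, $f$ is uniformly close to a function that takes two values at distance at most $2$. So the $p$-th power of its oscillation is at most $1+\eps^2$ on all shapes with diameter below a threshold independent of $k$.

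Consider the remaining shapes $B$. The restrictions of the functions $1_B/|B|$ to a compact set form a precompact family in $L^1$. Hence, as $k\to\infty$, the $p$-th power of the oscillation of $f$ on $B$ tends uniformly in $B$ to
\[
O_B=\mathbf E\big|\sigma-b+\eps(h-\mathbf Eh)\big|^p.
\]
Here $x$ is uniformly distributed in $B$, the variable $\sigma=\pm1$ has conditional mean $g(x)$, $b=\av gB$, and $h=u(x)-\zeta(x)\sigma$. If $|b|>\kappa$, then $O_B\le1-\kappa^2+C\eps\le1$. If $|b|\le\kappa$, we use Taylor's formula, the identity $\mathbf E\sigma h=\av\vf B$, and then \eqref{two} and \eqref{kappa}:
\[
O_B\le1-b^2+p\eps\av\vf B+C\eps|b|+C\eps^2\le1+C'\eps^2.
\]
Thus $\|f\|_{\BMO^p}^p\le1+C\eps^2$ for large $k$.

We have $f\ge-1$, and $f>0$ on a set of positive measure. By the assumptions on $g$, there is $t>0$ with $\int_0^tf^*=0$, and $t\le\int_X(f+1)\le C$. To the right of $t$ the values of $f^*$ lie in $[-1,0]$. Therefore,
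\[
\int_0^t(|f^*|^p-1)\ge\int_X(|f|^p-1)=p\eps\int_X(u\sigma_k-\zeta)+O(\eps^2).
\]
The last integral tends to $\int\vf>0$. So $\|f^*\|_{\BMO^p}^p\ge1+c\eps$, which exceeds $1+C\eps^2$ for small $\eps$.
\end{proof}

\paragraph{\bf Proof of Corollary~\ref{corBMO}.}
The upper bound is Proposition~\ref{Upper}. The lower bound follows from Theorem~\ref{Th2} and Proposition~\ref{Lower}.\qed

\medskip
\paragraph{\bf Proof of Corollary~\ref{corCube}.}
Adding a dummy variable changes neither the seminorm nor the distribution, so it suffices to treat $n=2$. The boundary makes this case simple. The example is in the spirit of the known obstructions to the rising sun lemma and to the sharp $A_1$ rearrangement inequality for cubes~\cite{BSW,Ko2}.

Measure distances in the sup-norm. Let $g\colon[0,1]^2\to[-1,1]$ be continuous and positive outside the $\frac1{10}$-neighborhoods of $(1,0)$ and $(0,1)$, with $\int g<0$. Let $b_0,b_1,b_2$ be non-negative continuous functions with integral one, supported in the $\delta$-neighborhoods of $(0,0)$, $(1,1)$, and $(\frac12,\frac12)$. Take $\delta<\frac1{10}$ so small that $g$ has negative average on every square meeting the supports of both $b_0$ and $b_1$. Put $\vf=b_0+b_1-\frac32b_2$.

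A balanced square meets $\{g\le0\}$ and at most one of the supports of $b_0$ and $b_1$. If it meets one of them, its side is at least $\frac8{10}$, so it contains the support of $b_2$. Hence $\vf$ is $g$-admissible. Since $\int\vf=\frac12$, Proposition~\ref{Lower} applies.\qed

\subsection{Muckenhoupt and Gehring classes}
Here $w$ need not have square-integrable tails, and we have to truncate the test function. We use the following classical fact, see~\cite{Gra,SW}. A weight on $\R_+$ with $[w]_s\le 2Q$ belongs to $A_\infty$. In particular, there are $C$ and $\delta\in(0,\frac12)$, depending only on $s$ and $Q$, such that
\begin{equation}\label{Ainf}
\av{w^{1+2\delta}}{[0,t]}^{1/(1+2\delta)}\le C\av w{[0,t]}\le C^2\av w{[t,2t]},\qquad t>0.
\end{equation}

\paragraph{\bf Proof of Corollary~\ref{corAp}.}
Constants depend only on $s$ and $Q$. We may assume that $w$ is bounded and equals its positive minimum outside a set of finite measure. The characteristic of $\min(w^*,\Lambda)$ depends continuously on $\Lambda$ and equals $1$ for small $\Lambda$. For large $n$ the desired bound is smaller than $2Q$. So it suffices to prove this bound under the additional assumption $[w^*]_s\le2Q$.

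By Lemma~\ref{Cutoff}, we need to consider only an interval $I=[0,t]$ with
\[
\av{w^*}I>Qa,\qquad\text{where}\quad a=\av{(w^*)^s}I^{1/s}.
\]
Replace $w$ by $\max(w/w^*(t),1)$, and $a$ accordingly. Then $w\ge1$ and $|\{w>1\}|\le t$. By~\eqref{Ainf},
\begin{equation}\label{tail}
\int_{\{w>1\}}w^{1+2\delta}\le Ct.
\end{equation}
Since $\av{w^*}I>Q$, H\"older's inequality and~\eqref{tail} show that $w^*>(1+Q)/2$ on a set of measure at least $ct$. Consequently, $1+c\le a\le C$.

Put $g=(w^s-a^s)/s$. This function is bounded and has negative averages over large balls. On a balanced ball $\av{w^s}B=a^s$ and $\av wB\le Qa$. Let $\theta$ be the fraction of such a ball occupied by $\{w>1\}$. If $s<0$, then $1-a^s\le\theta$. If $s>0$, then $a^s-1\le(Qa)^s\theta^{1-s}$ by H\"older's inequality. In both cases $\theta\ge c$, and we may take $\chi=C1_{\{w>1\}}$ in Theorem~\ref{Th1}.

The function
\[
U(y)=y-Qa+\frac{Qa-1}{1-a^s}\,(y^s-a^s)
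\]
is convex in the variable $y^s$, and $U(1)=0$, $U(a)<0$. So $U\le0$ on $[1,a]$. Also, $-C\le U(y)\le Cy$ for $y\ge1$, and $\av{U(w)}B\le0$ on balanced balls. Therefore, $\vf=\min(U(w),\sqrt n)$ is $g$-admissible, and $\|\vf\|_2\le C\sqrt{nt}$. By Theorem~\ref{Th1} and~\eqref{tail},
\[
t\big(\av{w^*}I-Qa\big)=\int U(w)=\int\vf+\int\big(U(w)-\sqrt n\big)_+\le Ct\big(n^{-1/2}+n^{-\delta}\big).
\]
Since $a\ge1$, this gives $\av{w^*}I/a\le Q(1+Cn^{-\delta})$.\qed

\end{document}
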